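\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hig}{\mathbb H}
\newcommand{\Sph}{\mathsf S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bool}{\mathbf 2}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\id}{\mathsf{id}}
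\newcommand{\pt}{\mathsf{pt}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\Nv}{\mathsf N}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\rl}[1]{\lvert #1\rvert}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\setquot}{A/{\leadsto}}
\newcommand{\coeq}{A\sslash{\leadsto}}

\title{A Rewriting Coherence Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus and von Raumer described the functions from the set-quotient of a Noetherian, locally confluent relation into a 1-type. We remove the restriction on the target. For a relation on a set, we show that the quotient is a cell complex with exactly one $n$-cell for each local $n$-branching. Functions into an $n$-type are thus described by the branchings of arity at most $n+1$, and functions into an arbitrary type by all branchings. If the cells are indexed by confluence diagrams, the same holds for an arbitrary type of objects, and confluence need only hold merely.

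The proofs take place in plain homotopy type theory, uniformly in $n$, without decidability, choice, or Whitehead's principle. To make this possible, we construct the geometric realisation of semisimplicial sets inside the theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherence in dimension two}

Let $\leadsto$ be a relation on a set $A$, where $(x\leadsto y)$ is a set of \emph{steps}. A \emph{local $n$-branching} is an element of
\begin{equation}\label{eq:branchings}
\Sigma(x:A).\,R(x)^n,\qquad\text{where } R(x)\defeq\Sigma(y:A).\,(x\leadsto y).
\end{equation}
For $n=0,1,2$, these are the objects, the steps, and the \emph{local peaks}. Suppose that the relation terminates and that each local peak has been closed to a confluence diagram. These diagrams then generate all closed zig-zags of steps; one says that they form a \emph{homotopy basis}. The idea goes back to Newman \cite{newman} and Squier \cite{sok}.

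Kraus and von Raumer \cite{kvr20,kvr} proved this constructively and turned it into an elimination principle in homotopy type theory. For a 1-type $X$, a function from the set-quotient $\setquot$ to $X$ is the same as a function $f:A\to X$, a path $h(r):f(x)=f(y)$ for every step $r:x\leadsto y$, and a proof that $h$ makes the chosen confluence diagrams commute. The point of their theorem is that it needs no normal forms. For instance, one cannot decide whether a word in the free group on an arbitrary set is reduced.

In their concluding section, they ask whether 1-types can be replaced by 2-types. They also point to the infinite tower of coherences as an obstacle to untruncated statements within homotopy type theory.

\subsection{Coherence in all dimensions}

We treat all truncation levels as well as the untruncated case.

\begin{theorem*}[summary of Theorems \ref{thm:existence}, \ref{thm:main} and \ref{thm:elim}]
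Let $\leadsto$ be a Noetherian relation on a set $A$, with a confluence diagram for each local peak. There is a sequence of types $Q_0\to Q_1\to Q_2\to\cdots$ with $Q_0\simeq A$ such that:
\begin{enumerate}
\item $Q_n$ arises from $Q_{n-1}$ by attaching one $n$-cell for each local $n$-branching. The 1-cells are the steps, and the 2-cells are the given diagrams.
\item The colimit of the sequence is equivalent to $\setquot$.
\item For every $n$-type $X$, we have $(\setquot\to X)\simeq(Q_{n+1}\to X)$.
\end{enumerate}
\end{theorem*}

The cells are higher confluence diagrams. The boundary of the cell of a branching at $x$ consists of the cells of its sub-branchings and of a finite contractible part strictly below $x$. The number $n$ is an internal natural number, and (2) asserts an equivalence, which is more than a map that is $n$-connected for all $n$.

As in \cite{kvr}, the Winkler-Buchberger condition can replace local confluence. We can also allow $A$ to be any type and the confluence diagrams to exist merely, if we attach a cell for every confluence diagram (Corollary \ref{cor:types}). The arity $n+1$ in (3) is optimal, and termination cannot simply be replaced by decreasingness (Section \ref{sec:sharp}).

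\subsection{Earlier work}

Classically, resolutions built from higher branchings are well known. Examples are those of Brown \cite{brown} and of Guiraud and Malbos \cite{gm}, and recently Henry's presentations of quasicategories \cite{henry}. Closest to our statement is the work of Malbos, Massacrier and Struth \cite{mms}, who extend a convergent abstract rewriting system to an acyclic strict cubical $\omega$-groupoid. These constructions use normal forms and a way of reaching them. In our setting neither is available. Indeed, if normal forms can be computed, then $\setquot$ is a retract of $A$ and there is no elimination problem.

In type theory, Kraus \cite{kraus} described functions out of propositional truncations for each externally fixed truncation level, and for arbitrary targets in a theory with suitable infinite limits. Rijke's join construction \cite{rijke} presents any set-quotient as a sequential colimit, but its cells involve arbitrary tuples of convertible objects rather than local data. The open problems that motivated \cite{kvr}, on free higher groups and pushouts of 1-types, have since been solved by W\"arn \cite{warn} through an analysis of path spaces of pushouts. His theorem does not concern general rewriting systems, but it is an essential ingredient of our proof.

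\subsection{Structure of this paper}

There are two difficulties, and we keep them apart.
\begin{itemize}
\item Section \ref{sec:rewriting} constructs higher confluence diagrams without normal forms. It only involves sets.
\item Section \ref{sec:real} turns combinatorial data of unbounded dimension into types. Done naively, this needs an infinite tower of coherences, a kind of problem surveyed in \cite{buchholtz}. We avoid the tower with the Kan--Thurston construction \cite{kt} in the form due to Maunder \cite{maunder}, and with the epimorphisms of Buchholtz, de Jong and Rijke \cite{bdjr}. We know of no earlier construction of the realisation of semisimplicial sets in plain homotopy type theory.
\item Section \ref{sec:main} combines the two parts, which are independent of each other, and Section \ref{sec:appl} draws the consequences.
\end{itemize}

\section{Higher confluence diagrams for Noetherian relations}\label{sec:rewriting}

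\subsection{Notations}

Until Section \ref{sec:types}, $A$ is a set and each $(x\leadsto y)$ is a set. We assume that the relation is \emph{terminating}: there is a transitive, proposition-valued relation $>$ on $A$ that is Noetherian in the inductive sense, and $x\leadsto y$ implies $x>y$. In particular, $>$ is irreflexive. We write $x\leadsto^*y$ for the set of finite sequences of steps from $x$ to $y$. In a \emph{zig-zag}, steps may be traversed in either direction. Two objects have the same class in $\setquot$ exactly if they are merely joined by a zig-zag.

A \emph{WB zig-zag} for a local peak $(r:x\leadsto y,\ s:x\leadsto y')$ is a zig-zag from $y$ to $y'$ all of whose objects are smaller than $x$. A \emph{Winkler-Buchberger structure}, or \emph{WB structure}, chooses one for each local peak. The \emph{WB property} says that each local peak merely has one. For a Noetherian relation $\leadsto$, we can take $>$ to be its truncated transitive closure, and local confluence then gives WB zig-zags.

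We use the \emph{list extension} of $>$, in which a list becomes smaller if one or more entries are each replaced by a finite list of smaller objects. It is Noetherian \cite[Section 2.3]{kvr}.

All categories have sets of objects. A \emph{finite} set comes with a bijection to some $[k]\defeq\{1,\dots,k\}$, and subsets of $[k]$ are understood to be decidable. Finite colimits of finite sets are finite, and choice over finite sets is provable.

\subsection{Branching complexes}

Let $\B$ be a category whose objects have dimensions in $\N$, such that each arrow is an identity or strictly raises the dimension. The arrows into $b$ are the \emph{faces} of $b$. A \emph{diagram} is a presheaf $Z$ on $\B$. An element $z\in Z(b)$ is a \emph{cell} with \emph{label} $b$, and its restrictions $z\cdot f$ are its \emph{faces}. Cells of dimension $0$ are \emph{vertices}. We write $\rep b$ for the representable diagram, whose cells are the faces of $b$, and $\partial b$ for $\rep b$ without the identity.

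A diagram is \emph{connected} if the equivalence relation generated by $z\sim z\cdot f$ has exactly one class. It is \emph{finite} if the set of all its cells is finite. We take this set to be some $[k]$, so that finite diagrams form a set. Colimits of diagrams are computed on cells, so finite diagrams are closed under finite colimits. Note that we can decide the equality of two cells of a finite diagram, even though we cannot compare their labels.

\begin{definition}[branching complex]
A \emph{branching complex} of dimension $N$, where $1\le N\le\infty$, is a category $\B$ as above with objects of dimension at most $N$. We write $B_n$ for its set of objects of dimension $n$, and require the following.
\begin{enumerate}
\item Every $b\in B_n$ has a finite set of faces. Among them are specified, pairwise distinct \emph{upper faces} $u_S:b|S\to b$ for $S\subseteq[n]$, where $b|S\in B_{\#S}$. We have $u_{[n]}=\id$ and $u_S\circ u_{S'}=u_{S''}$, where $S''$ is the image of $S'$ under the increasing bijection $[\#S]\to S$. The other faces are called \emph{lower}.
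\item $B_0=A$. The \emph{source} of $b$ is $\src(b)\defeq b|\emptyset$. For each lower face $c\to b$, we have $\src(b)>\src(c)$.
\item $B_1$ is the set of all steps. A step $x\leadsto y$ has source $x$ and exactly one lower face, whose domain is $y$.
\item If $b$ has positive dimension, then its lower faces form a connected subdiagram $L(b)\subseteq\rep b$.
\end{enumerate}
\end{definition}

By (1) and (2), a face is upper exactly if it preserves the source. Hence a composite is upper exactly if both factors are, and $L(b)$ is automatically a subdiagram. The \emph{top} of a cell $z$ is the vertex $z\cdot u_\emptyset$. A diagram is \emph{below} $x$ if the labels of all its vertices are smaller than $x$. A zig-zag of length $k$ determines a \emph{linear} diagram with $k+1$ vertices and $k$ cells of dimension one.

\begin{lemma}\label{lem:class}
For any face $c\to b$, the sources of $c$ and $b$ have the same class in $\setquot$.
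\end{lemma}
\begin{proof}
We use induction on the dimension of $b$. Upper faces preserve the source. The cells of $L(b)$ have smaller dimension than $b$ and $L(b)$ is connected, so the sources of their labels lie in a single class. One of these labels is the target of the step $b|\{1\}$.
\end{proof}

\begin{definition}[shells and fillers]
For $n\ge2$, an \emph{$n$-shell} is a family of objects $b_S\in B_{\#S}$, indexed by the proper subsets $S\subsetneq[n]$ and compatible with restriction. A \emph{filler} is an object $b\in B_n$ with $b|S=b_S$ for all such $S$. We say that $\B$ \emph{has fillers} if each $n$-shell with $2\le n\le N$ merely has a filler. It has \emph{chosen fillers} if a function selecting them is given.
\end{definition}

The 2-shells are the local peaks. If every shell has exactly one filler, then induction on $n$ identifies $B_n$ with the set \eqref{eq:branchings} of local $n$-branchings.

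\subsection{Newman's lemma in higher dimensions}

For $b\in B_n$ with $n\ge1$, let $\Lambda(b)$ be $\rep b$ without the two cells $\id$ and $u_{\{2,\dots,n\}}$. This is a subdiagram for reasons of dimension. An \emph{expansion} of dimension $n$ is a pushout of such an inclusion $\Lambda(b)\subseteq\rep b$. In other words, it adds two cells $z$ and $z\cdot u_{\{2,\dots,n\}}$ to a diagram that contains all other faces of $z$. A finite diagram is \emph{collapsible} if it can merely be obtained from a single vertex by finitely many expansions. Collapsible diagrams are connected.

The next lemma is the rewriting core of the paper. Its induction is the one used for zig-zags in \cite{kvr}. The step that removes a peak is replaced by one that cones off all cells with a given top, in the manner of combinatorial Morse theory \cite{bb,brown}.

\begin{lemma}\label{lem:fill}
Let $\B$ be a branching complex of dimension $N$ with chosen fillers, and let $n<N$. For every finite connected diagram $Z$ of dimension at most $n$, we can construct a collapsible diagram $Z'$ of dimension at most $n+1$ and a map $Z\to Z'$. If $Z$ is below an object $t$, then so is $Z'$.

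If $\B$ only has fillers, then such a map merely exists.
\end{lemma}
\begin{proof}
A list $(x_1,\dots,x_m)$ of objects \emph{covers} $Z$ if we are given vertices $v_1,\dots,v_m$ with these labels, among which every vertex of $Z$ occurs. We use Noetherian induction on a covering list.

\emph{Choosing a vertex.} Write $v\prec v'$ if the vertex $v$ is a lower face of a cell with top $v'$. This is a decidable relation on a nonempty finite set. It has no cycles, since the label of $v'$ is greater than that of $v$. We can therefore find a vertex $v$ that is not a lower face of any cell. Let $x$ be its label, and let $V$ be the set of cells with top $v$.

Upper faces preserve tops. No lower face of a cell lies in $V$, since otherwise $v$ would be a lower face of that cell. Thus the complement $Z^-$ of $V$ is a subdiagram, and it contains all lower faces of cells in $V$. If $V=\{v\}$, then connectedness gives $Z=\{v\}$, and we are done. Otherwise, $V$ contains a cell of dimension one, whose label is a step $r$ out of $x$.

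\emph{Coning off.} For $S\subseteq[k]$, put $S^\circ\defeq\{i+1\mid i\in S\}$ and $S^\bullet\defeq\{1\}\cup S^\circ$. For each $z\in V$, of dimension $k$, we choose $b_z\in B_{k+1}$ such that, for all $S\subseteq[k]$,
\[
b_z|S^\circ=\text{the label of }z\cdot u_S,\qquad b_z|S^\bullet=b_{z\cdot u_S}.
\]
We start with $b_v\defeq r$ and proceed by increasing dimension. For $k\ge1$, the conditions describe a $(k+1)$-shell, and we take its filler.

Let $P$ be the coproduct of $Z$ and the diagrams $\rep{b_z}$ for $z\in V$, and write $z^+$ for the identity cell of the summand $\rep{b_z}$. Let $Z^+$ be the quotient of $P$ by the relations
\begin{equation}\label{eq:cone}
z^+\cdot u_{S^\circ}=z\cdot u_S,\qquad z^+\cdot u_{S^\bullet}=(z\cdot u_S)^+ .
\end{equation}
Call a cell of $P$ \emph{high} if it lies in $V$ or is an upper face of some $z^+$. Both sides of each relation are high, and a face $p\cdot f$ of a high cell is high exactly if $f$ is upper. So high cells are only identified with high cells. Read from left to right, \eqref{eq:cone} assigns to every high cell a representative $z$ or $z^+$, compatibly with upper faces. Therefore $Z^+$ consists of the pairwise distinct cells $z$ and $z^+$ for $z\in V$ and, disjoint from them, a subdiagram $Z_1$ that is a quotient of the coproduct of $Z^-$ and the $L(b_z)$.

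\emph{Applying the induction hypothesis.} The diagram $Z_1$ is finite and has dimension at most $n$. It is also connected. Indeed, the image of each $L(b_z)$ is connected and contains the lower face of $v^+$. Any cell of $Z^-$ is joined to $v$ by a path in $Z$. Just before it first enters $V$, this path is at a lower face of some $z\in V$, and that face lies in the image of $L(b_z)$.

In the covering list, replace each entry that belongs to $v$ by the labels of the vertices of all $L(b_z)$. These are smaller than $x$, so we get a smaller list, and it covers $Z_1$. The induction hypothesis gives $Z_1\to Z_1'$. Put $Z'\defeq Z^+\sqcup_{Z_1}Z_1'$. By \eqref{eq:cone}, adding the pairs $(z,z^+)$ to $Z_1'$ in order of increasing dimension is a sequence of expansions. Hence $Z'$ is collapsible, of dimension at most $n+1$. If $Z$ is below $t$, then so are $Z_1$, $Z_1'$ and $Z'$.

For the last statement, the goal is a proposition, and each induction step makes only finitely many choices.
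\end{proof}

\subsection{Confluence complexes}

Let $\B$ have finite dimension $N$, and let $\sigma=(b_S)$ be an $(N+1)$-shell with $b_\emptyset=x$. Put
\[
D(\sigma)\defeq\operatorname*{colim}_{S\subsetneq[N+1]}\rep{b_S},\qquad
D^-(\sigma)\defeq\operatorname*{colim}_{S\subsetneq[N+1]}L(b_S),
\]
where $L(x)$ is empty. The transition maps preserve both upper and lower faces. Thus $D(\sigma)$ consists of the subdiagram $D^-(\sigma)$ and one further cell for each $S$.

\begin{definition}[confluence diagram]
A \emph{confluence diagram} for $\sigma$ is a map $D^-(\sigma)\to L$ of the following kind. If $N=1$, then $\sigma$ is a local peak, $L$ is the linear diagram of a WB zig-zag for it, and the two vertices of $D^-(\sigma)$ are sent to the respective ends. If $N\ge2$, then $L$ is any collapsible diagram below $x$ of dimension at most $N$.
\end{definition}

Given a family of shells with confluence diagrams, indexed by a set $B_{N+1}$, we can \emph{adjoin} it to $\B$. Each $b\in B_{N+1}$ becomes a new object, with
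\[
\partial b\defeq D(\sigma)\sqcup_{D^-(\sigma)}L
\]
as its presheaf of non-identity faces. The cells indexed by the sets $S$ are its proper upper faces, and $L(b)=L$. The result is a branching complex of dimension $N+1$ in which $b$ is a filler of $\sigma$.

\begin{definition}[confluence complex]
A \emph{confluence complex} is obtained from the unique branching complex of dimension one by adjoining confluence diagrams in dimensions $2,3,\dots$, finitely or infinitely often. The \emph{full} complex is obtained by adjoining all confluence diagrams in every dimension.
\end{definition}

\begin{theorem}\label{thm:existence}
Assume the WB property.
\begin{enumerate}
\item The full complex has fillers. Given a WB structure, it has chosen fillers.
\item Every confluence complex with fillers extends to one of infinite dimension with fillers.
\item A WB structure determines a confluence complex of infinite dimension in which every shell has exactly one filler, and whose 2-dimensional objects are given by the chosen zig-zags.
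\end{enumerate}
\end{theorem}
\begin{proof}
Let $\B$ be a confluence complex of finite dimension $N$ with fillers. We show that each $(N+1)$-shell $\sigma$ merely has a confluence diagram, and that we can construct one from a WB structure and chosen fillers. All three claims then follow by recursion on $N$, where we adjoin all confluence diagrams for (1) and (2), and only the constructed ones for (3).

For $N=1$, this is the assumption. Let $N\ge2$. The diagram $D^-(\sigma)$ is finite, below $x$, and of dimension at most $N-1$. It is the union of the images of the connected diagrams $L(b_S)$ with $S\neq\emptyset$. The image of $L(b_S)$ contains the target vertex of $b_{\{i\}}$ for each $i\in S$, and any two indices lie in a common proper subset of $[N+1]$. So $D^-(\sigma)$ is connected, and Lemma \ref{lem:fill} applies.
\end{proof}

We call the complex in (3) the \emph{standard} complex. Its objects are the local branchings. We also recover the usual form of Newman's lemma.

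\begin{corollary}\label{cor:cr}
Under the WB property, two objects in the same class merely have a common reduct.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:fill}, in the full complex, to a zig-zag between them. An expansion only adds a vertex together with a step from it to an old vertex. So all vertices of a collapsible diagram reduce to the initial one.
\end{proof}

\section{From sets to types: realising semisimplicial sets}\label{sec:real}

A semisimplicial set $K$ is a presheaf on the category $\Delta_+$ of nonempty finite ordinals and increasing injections. We write $K_n$ for its set of $n$-simplices, $\Delta^n$ for the representable, and $\partial\sigma:\partial\Delta^n\to K$ for the boundary of $\sigma\in K_n$.

We want to build a type $\rl K$ skeleton by skeleton. To attach the $n$-simplices, the previous skeleton has to act on the maps $\partial\sigma$. For this, the one before it has to respect composition, and so on. We stop this regress by covering each skeleton by a 1-type, for which functoriality is a finite amount of structure.

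\subsection{The setting and the tools}

We work in the type theory of the book \cite{hott}, with univalence and pushouts. A map is \emph{0-truncated} if its fibres are sets. If $f$ and $g$ are maps of 1-types and $g\circ f$ is 0-truncated, then so is $f$, because its fibres are fibres of maps from sets to 1-types.

\begin{theorem}[{W\"arn \cite[Theorems 5.3 and 5.4]{warn}}]\label{thm:warn}
The pushout of a span of 0-truncated maps between 1-types is a 1-type, and both maps into it are 0-truncated. \qed
\end{theorem}

Following \cite{bdjr}, a map $e:S\to S'$ is an \emph{epimorphism} if precomposition $(S'\to X)\to(S\to X)$ is an embedding for every type $X$. Thus, factoring through $e$ is a proposition. A type $S$ is \emph{acyclic} if $S\to\unit$ is an epimorphism. Epimorphisms are closed under composition and, by currying, under products with a fixed type.

\begin{theorem}[{Buchholtz, de Jong and Rijke \cite[Section 7]{bdjr}}]\label{thm:higman}
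There is an acyclic 1-type $\Hig$ with a point $\pt$ and a loop at $\pt$ that is different from $\refl$, namely the classifying type of Higman's group. \qed
\end{theorem}

We use three more standard facts. Sequential colimits of $n$-types are $n$-types \cite{svdr}. The join $P*J$ of a proposition and a set is a set, as $P*(-)$ is a lex modality \cite[Section 3]{rss}. The $n$-connected maps are closed under sums, pushout along any map, and finite or sequential composition.

\begin{lemma}\label{lem:epi}
A levelwise epimorphism from a span $S_1\leftarrow S_0\to S_2$ to a span $S_1'\leftarrow S_0'\to S_2'$ induces an epimorphism $e$ of pushouts. A map $g$ factors through $e$ exactly if its restrictions to $S_1$ and $S_2$ factor through $S_1'$ and $S_2'$. The analogous statements hold for sequential colimits.
\end{lemma}
\begin{proof}
Precomposition with $e$ is a map between pullbacks that is induced by three embeddings. Its fibre over $g$ is a pullback of three propositions, and hence the product of the outer two. For sequences, the fibre is a sequential limit of propositions, and hence their product.
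\end{proof}

\subsection{A doubling lemma}

The following is a constructive form of the group-theoretic step in Maunder's proof \cite{maunder}. Theorem \ref{thm:warn} takes the place of normal forms in amalgamated products.

\begin{lemma}\label{lem:double}
For a 0-truncated map $j:H\to G$ of 1-types, we can construct a 1-type $E$, a 0-truncated map $\delta:G\sqcup_HG\to E$, and an epimorphism $\rho:E\to G$ with $\rho\circ\delta\circ\inl=\id$.
\end{lemma}
\begin{proof}
Let $E\defeq G\sqcup_H(\Hig\times H)$, where $H$ is included at $\pt$. This is a 1-type by Theorem \ref{thm:warn}. The projection $\Hig\times H\to H$ induces $\rho$, which is an epimorphism by Lemma \ref{lem:epi}.

For a set $I$, put $E(I)\defeq(I\times G)\sqcup_{I\times H}H$, so that $E(\bool)\simeq G\sqcup_HG$. Let $\Omega$ be the set $(\pt=\pt)$. Consider the map $E\to\Hig$ that is constant on $G$ and the projection on $\Hig\times H$. By the flattening lemma, its fibre over $\pt$ is $E(\Omega)$. The fibre inclusion $E(\Omega)\to E$ is 0-truncated, since $\Hig$ is a 1-type. Theorem \ref{thm:higman} gives an injection $\bool\to\Omega$, and we let $\delta$ be the composite $E(\bool)\to E(\Omega)\to E$. It restricts to $\inl$ on each copy of $G$, which gives the equation.

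It remains to see that $E(\bool)\to E(\Omega)$ is 0-truncated. This map lies over $G$. On the fibres over $g:G$, it is the map of joins $\bool*J\to\Omega*J$, where the set $J$ is the fibre of $j$ over $g$. Let the proposition $P(\omega)$ be the fibre of $\bool\to\Omega$ over $\omega$. The type
\[
W\defeq\Sigma(\omega:\Omega).\,P(\omega)*J\;\simeq\;\bool\sqcup_{\bool\times J}(\Omega\times J)
\]
is a set. Pasting of pushouts gives first $\bool*J\simeq W\sqcup_{\Omega\times J}J$ and then $\Omega*J\simeq\Omega\sqcup_W(\bool*J)$. The type $\bool*J$ is a 1-type by Theorem \ref{thm:warn}. So both legs of the last span go from a set to a 1-type and are 0-truncated, and Theorem \ref{thm:warn} applies once more.
\end{proof}

\subsection{The realisation}

By a \emph{functor} $T$ on semisimplicial sets, we mean types $TK$, maps $Tf$, and paths $T(\id)=\id$ and $T(g\circ f)=Tg\circ Tf$ that satisfy the unit and associativity equations. A \emph{natural transformation} has naturality paths that are compatible with these paths.

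If all $TK$ are 1-types, then all these equations are propositions. We then have the usual pseudofunctors into the $(2,1)$-category of 1-types, whose colimits are computed pointwise. In particular, if the pointwise pushouts of a span of such functors are 1-types, then they form a functor again. Concretely, the action on maps is defined by pushout recursion. The paths are defined by pushout induction, where the path case is the compatibility of the naturality paths. The equations, being propositions, only need to be checked on points. The same applies to sequential colimits.

An inclusion of presheaves is \emph{complemented} if its image is decidable.

\begin{theorem}\label{thm:real}
There is a functor $K\mapsto\rl K$ from semisimplicial sets to types with the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item It sends coproducts indexed by sets to $\Sigma$-types, pushouts along complemented inclusions to pushouts, and unions of increasing sequences to sequential colimits.
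\item Each $\rl{\Delta^p}$ is contractible.
\end{enumerate}
\end{theorem}
\begin{proof}
A \emph{stage} consists of the following data:
\begin{itemize}
\item functors $T$ and $U$ with values in 1-types, where each $UK$ is acyclic and has a point (not necessarily natural in $K$);
\item a natural transformation $j:T\to U$ with 0-truncated components;
\item types $FK$ and epimorphisms $e_K:TK\to FK$ such that, for every $f:K\to K'$, the map $e_{K'}\circ Tf$ factors through $e_K$.
\end{itemize}
Stages form a single type, so we can define a sequence of them by ordinary recursion. In the $n$-th stage, $FK$ will realise the simplices of dimension less than $n$.

In any stage, the factorisations define maps $Ff$. Since $(FK\to X)$ embeds into $(TK\to X)$, the paths and equations of $T$ induce those of a functor $F$. For a type $X$, call a map $TK\to X$ \emph{flat} if it factors through $e_K$, and let $\Phi(K)$ be the subtype of flat maps. Then $\Phi(K)\simeq(FK\to X)$, compatibly with the functor structures. The factorisation condition of a stage says exactly that precomposition with $Tf$ preserves flatness for all $X$.

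\emph{Step 1: the functors $T'$ and $U'$.} Stage $0$ has $TK\defeq FK\defeq\mathbf 0$ and $UK\defeq\unit$. Given stage $n$, we construct stage $n+1$, which we mark with primes. Put $H\defeq T(\partial\Delta^n)$ and $G\defeq U(\partial\Delta^n)$, and apply Lemma \ref{lem:double} to $j:H\to G$. Define
\begin{align*}
T'K&\defeq(TK\times G)\sqcup_{K_n\times H}(K_n\times G),\\
U'K&\defeq(UK\times G)\sqcup_{K_n\times G}(K_n\times E).
\end{align*}
The left legs are $(\sigma,h)\mapsto(T(\partial\sigma)(h),j(h))$ and $(\sigma,g)\mapsto(U(\partial\sigma)(g),g)$. They are 0-truncated because their composites with the projection to $G$ are. The right legs are $\id\times j$ and $\id\times(\delta\circ\inl)$, which are 0-truncated as well. All legs are natural in $K$. By Theorem \ref{thm:warn}, $T'$ and $U'$ are functors with values in 1-types.

The type $UK\times G$ is pointed and acyclic. By Lemma \ref{lem:epi}, $\rho$ induces an epimorphism $U'K\to UK\times G$. Hence $U'K$ is acyclic, and it has a point.

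\emph{Step 2: the transformation $j'$.} Let $MK$ be the pushout of
\[
T'K\longleftarrow TK\times G\xrightarrow{\ j\times\id\ }UK\times G.
\]
By Theorem \ref{thm:warn}, the left leg is 0-truncated, and then $MK$ is a 1-type and $T'K\to MK$ is 0-truncated. By naturality of $j$, the composite $K_n\times H\to UK\times G$ factors through the left leg of the span for $U'K$. Pasting of pushouts gives
\[
MK\simeq(UK\times G)\sqcup_{K_n\times G}\bigl(K_n\times(G\sqcup_HG)\bigr),
\]
again with 0-truncated legs. Consequently, $U'K$ is the pushout of
\[
MK\longleftarrow K_n\times(G\sqcup_HG)\xrightarrow{\ \id\times\delta\ }K_n\times E.
\]
As before, Theorem \ref{thm:warn} shows that the left leg is 0-truncated, and then that $MK\to U'K$ is. We let $j'$ be the composite $T'K\to MK\to U'K$. It is natural, since all these pushouts and pastings take place among functors with values in 1-types.

\emph{Step 3: the types $F'K$.} Put
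\begin{equation}\label{eq:skeleton}
F'K\defeq FK\sqcup_{K_n\times F(\partial\Delta^n)}K_n,
\end{equation}
with attaching maps $F(\partial\sigma)$. The span for $T'K$ maps to this span by $e_K$ after the projection, by $\id\times e_{\partial\Delta^n}$, and by the projection. These are epimorphisms because $G$ is acyclic. Lemma \ref{lem:epi} gives an epimorphism $e'_K:T'K\to F'K$. It also shows that a map $T'K\to X$ is flat exactly if its restriction to $TK\times G$ comes from a flat map on $TK$ and its restriction to $K_n\times G$ comes from a map on $K_n$. The map $T'f$ restricts to $Tf\times\id$ and to $f_n\times\id$, so precomposition with it preserves flatness. This completes stage $n+1$.

\emph{Step 4: the colimit.} From now on, we index the stages by $n$. The point of $G$ gives natural transformations $T_n\to T_{n+1}$, which lie over the maps $F_nK\to F_{n+1}K$. Let $T_\infty K$ and $\rl K$ be the two sequential colimits. Then $T_\infty$ is a functor with values in 1-types. By Lemma \ref{lem:epi}, the map $T_\infty K\to\rl K$ is an epimorphism, and the flat maps on $T_\infty K$ form the limit $\Phi_\infty(K)$ of the $\Phi_n(K)$. So $T_\infty f$ preserves flatness, and $\rl{-}$ is a functor as before.

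\emph{Step 5: the two properties.} Mapping the pushout $T_{n+1}K$ into $X$ and restricting to the subtypes from Step 3 gives
\begin{equation}\label{eq:pullback}
\Phi_{n+1}(K)\;\simeq\;\Phi_n(K)\times_{(K_n\to\Phi_n(\partial\Delta^n))}(K_n\to X),
\end{equation}
naturally in $K$. Take a colimit of one of the three kinds in (R1). The functor $K\mapsto K_n$ sends it to a colimit of types, since colimits of sets of these kinds, formed in types, are sets. So the two function types in \eqref{eq:pullback} send it to a limit. The functor $\Phi_0$ is constantly $\unit$, and limits commute with limits. Hence every $\Phi_n$, and then $\Phi_\infty$, sends the colimit to a limit. As $X$ was arbitrary, (R1) follows.

Each of these interchanges of limits concerns a diagram of fixed dimension, namely a square or a sequential cone of cones over a set, a cospan or a sequence. The diagram arises from a commutative diagram of 1-types by mapping into $X$ and passing to subtypes. Both operations preserve all its coherences, so no further ones have to be constructed.

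For (R2), the inclusion $i:\partial\Delta^p\to\Delta^p$ is bijective in dimensions less than $p$. By \eqref{eq:pullback} and induction, $F_n(i)$ is an equivalence for $n\le p$. The map $F_p(i)$ is the only attaching map in \eqref{eq:skeleton} for $F_{p+1}(\Delta^p)$, so this type is contractible. Later stages attach nothing.
\end{proof}

\subsection{Nerves of categories}

The nerve $\Nv\C$ of a category has the strings of $p$ composable arrows, identities included, as its $p$-simplices. We write $\rl\C\defeq\rl{\Nv\C}$, and call $\C$ contractible or $n$-connected if $\rl\C$ is. We write $\el(Z)$ for the category of elements of a presheaf.

The results of this subsection are classical, and essentially due to Quillen \cite{quillen}. We include proofs to show that they follow constructively from (R1) and (R2).

\begin{lemma}\label{lem:collage}
Let $\M$ be a category whose objects are split into two full subcategories $\C$ and $\D$, with no arrows from $\D$ to $\C$. If the comma category $\C/d$ is contractible for each $d\in\D$, then $\rl\C\to\rl\M$ is an equivalence. If each $\C/d$ is $n$-connected, then this map is $n$-connected. The dual statements hold for the categories $c/\D$ and the map $\rl\D\to\rl\M$.
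\end{lemma}
\begin{proof}
The join $K\star K'$ of semisimplicial sets has as simplices those of $K$, those of $K'$, and pairs of one of each. It is built from $K$ by attaching, for $p=0,1,\dots$ and for each $p$-simplex of $K'$, a copy of the complemented inclusion
\begin{equation}\label{eq:join}
K\star\partial\Delta^p\subseteq K\star\Delta^p .
\end{equation}
Suppose that $\rl K$ and all $\rl{K\star\Delta^p}$ are contractible. Then \eqref{eq:join} realises to an equivalence, by induction on $p$, because $K\star\partial\Delta^p$ is built from $K$ using only smaller $p$. Hence all $\rl{K\star K'}$ are contractible.

By (R2), this applies to $K=\Delta^0$. So all cones $\Delta^0\star K'$, and symmetrically all cones $K'\star\Delta^0$, have contractible realisations. As $K\star\Delta^p$ is such a cone, \eqref{eq:join} realises to an equivalence whenever $\rl K$ is contractible. The same induction shows that it realises to an $n$-connected map whenever $\rl K$ is $n$-connected.

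Finally, $\Nv\M$ is built from $\Nv\C$ by attaching, for $p=0,1,\dots$ and each string $d_0\to\dots\to d_p$ in $\D$, a copy of \eqref{eq:join} with $K=\Nv(\C/d_0)$. The claims follow from (R1). The dual proof is symmetric.
\end{proof}

\begin{corollary}\label{cor:cat}\leavevmode
\begin{enumerate}[(a)]
\item A category with an initial or a terminal object is contractible.
\item Functors related by a natural transformation have equal realisations.
\item Let $f:\C\to\D$ be a functor. If all $f/d$ are contractible, or all $d/f$ are, then $\rl f$ is an equivalence. If they are $n$-connected, then so is $\rl f$.
\item A split Grothendieck fibration with contractible fibres realises to an equivalence.
\item If $\C$ has a terminal object, then $\el(\Nv\C)$ is contractible.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) The nerve is a retract of a cone on it.

(b) By (a) and Lemma \ref{lem:collage}, the first inclusion of $\C$ into $\C\times\{0\to1\}$ realises to an equivalence, and hence so does the projection. Both inclusions are sections of the projection, so their realisations are equal.

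(c) For the categories $f/d$, form $\M$ with $\M(c,d)\defeq\D(fc,d)$. Each $c/\D$ has an initial object. So the inclusion of $\D$, and hence the retraction $\M\to\D$, realises to an equivalence. This retraction restricts to $f$, and $\C/d$ is $f/d$. The other case is dual.

(d) For such a fibration $f$, the inclusion of the fibre over $d$ into $d/f$ has a right adjoint. Apply (b) and (c).

(e) The category is a retract of $\el(\Nv\C\star\Delta^0)$. There, the functor that adds the apex to a simplex, if it is missing, receives natural transformations from the identity and from a constant functor.
\end{proof}

A category is \emph{filtered} if every finite family of objects and arrows between them, including the empty family, merely has a cocone.

\begin{lemma}\label{lem:filtered}
A filtered category $\G$ is $n$-connected for all $n$. If a function choosing the cocones is given, then $\G$ is contractible.
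\end{lemma}
\begin{proof}
We prove the first claim for all $\G$ by induction on $n\ge-2$. For the step, we may pick an object $g$. Let $\pi:g/\G\to\G$ be the projection. Each $g'/\pi$ is the category of cospans under $g$ and $g'$, which is filtered and hence $n$-connected. So $\rl\pi$ is an $n$-connected map from a contractible type, and $\rl\G$ is $(n+1)$-connected.

For the second claim, let $\lambda:\el(\Nv\G)\to\G$ send a string to its last object. Since $\lambda/g\cong\el(\Nv(\G/g))$, the map $\rl\lambda$ is an equivalence by Corollary \ref{cor:cat}(c,e). Let $g_0$ be an object. We construct a functor $\mu:\el(\Nv\G)\to\G$ with natural transformations $\lambda\to\mu\leftarrow g_0$, by recursion on the dimension of a simplex $\sigma$. Consider the objects $g_0$ and $\lambda(\sigma)$, and the objects $\lambda(\tau)$ and $\mu(\tau)$ for the finitely many proper faces $\tau\to\sigma$. Together with the arrows between them given by $\lambda$, by $\mu$ and by the two transformations so far, they form a finite family. Its chosen cocone defines $\mu(\sigma)$, the action of $\mu$ on the faces of $\sigma$, and both components at $\sigma$. The cocone equations give functoriality and naturality. By Corollary \ref{cor:cat}(b), the equivalence $\rl\lambda$ is constant, so $\rl\G$ is contractible.
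\end{proof}

\section{A cell structure for set-quotients}\label{sec:main}

In this section, we assume the WB property, and $\B$ is a confluence complex of infinite dimension with fillers.

\subsection{Confluence diagrams as cells}

For a diagram $Z$, put $\rl Z\defeq\rl{\el(Z)}$. A $p$-simplex of $\Nv\el(Z)$ is a string $b_0\to\dots\to b_p$ with an element of $Z(b_p)$. So $Z\mapsto\Nv\el(Z)$ preserves colimits and complemented inclusions, and (R1) holds for diagrams. Each $\rl{\rep b}$ is contractible by Corollary \ref{cor:cat}(a).

\begin{lemma}\label{lem:spheres}
Collapsible diagrams have contractible realisations. For each $b\in B_n$, we can construct an equivalence $\rl{\partial b}\simeq\Sph^{n-1}$, where $\Sph^{-1}$ is empty.
\end{lemma}
\begin{proof}
We show by induction on $n\ge1$ that $\rl{\Lambda(b)}$ is contractible for $b\in B_n$. This implies that expansions of dimension $n$ realise to equivalences, and hence gives the first claim.

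The type $\rl{L(b)}$ is contractible. For $n\le2$, this holds because $L(b)$ is linear, so that it is built from a vertex by gluing on representables along single vertices. For $n\ge3$, it holds because $L(b)$ is collapsible of dimension less than $n$. We get $\Lambda(b)$ from $L(b)$ by adding the pairs $(u_S,u_{\{1\}\cup S})$ for $S\subsetneq\{2,\dots,n\}$, in order of size. These are expansions of dimension less than $n$, which completes the induction.

For $n=0$, the diagram $\partial b$ is empty. For $n\ge1$ and $b'\defeq b|\{2,\dots,n\}$, we have $\partial b=\Lambda(b)\sqcup_{\partial b'}\rep{b'}$. So $\rl{\partial b}$ is the suspension of $\rl{\partial b'}$, and the equivalence is obtained by recursion.
\end{proof}

Let $Z_n$ be the diagram with exactly one cell for each object of $\B$ of dimension at most $n$, and put $Q_n\defeq\rl{Z_n}$. This type only depends on the objects up to dimension $n$. The diagram $Z_n$ arises from $Z_{n-1}$ by attaching $\rep b$ along $\partial b$ for all $b\in B_n$. By (R1) and Lemma \ref{lem:spheres}, we obtain attaching maps $\alpha_b:\Sph^{n-1}\to Q_{n-1}$ and equivalences
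\begin{equation}\label{eq:cells}
Q_n\simeq Q_{n-1}\sqcup_{B_n\times\Sph^{n-1}}B_n,\qquad\rl\B\simeq\operatorname*{colim}_nQ_n,
\end{equation}
where $Q_{-1}$ is empty.

The same argument identifies the realisation of a diagram of dimension one, naturally in the diagram, with the coequaliser of its underlying graph. Thus $Q_0$ is $A$ and $Q_1$ is the untruncated quotient $\coeq$. If $b\in B_2$ is given by a peak $(r,s)$ and a WB zig-zag $w$, then $\partial b$ is a polygon, and $\alpha_b$ traverses the closed zig-zag $r\cdot w\cdot s^{-1}$.

\subsection{The coherence theorem}

For $q:\setquot$, let $\B_q$ be the full subcategory of objects whose source has class $q$. By Lemma \ref{lem:class}, $\B$ is the coproduct of the $\B_q$. So we have a map $\kappa:\rl\B\to\setquot$ with fibres $\rl{\B_q}$, which extends the quotient map on $A$.

\begin{theorem}[coherence in all dimensions]\label{thm:main}
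Let $\leadsto$ be terminating with the WB property, and let $\B$ be a confluence complex of infinite dimension with fillers.
\begin{enumerate}
\item The map $\kappa:\rl\B\to\setquot$ is $n$-connected for all $n$.
\item If $\B$ has chosen fillers, then $\kappa$ is an equivalence.
\item If $\B$ is the full complex, then $\kappa$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) and (2)]
The claims about $\rl{\B_q}$ are propositions, so we may assume that $q$ is the class of an object $x_0$. Let $\C$ be the category of collapsible diagrams with a distinguished vertex labelled $x_0$, and of maps that preserve this vertex. It has the initial object $\rep{x_0}$ and is therefore contractible. Join $\B_q$ and $\C$ into a category $\M$ by setting $\M(b,Z)\defeq Z(b)$.

Each $Z\in\C$ is connected, so its labels lie in $\B_q$. Hence $\B_q/Z$ is $\el(Z)$, which is contractible by Lemma \ref{lem:spheres}. Lemma \ref{lem:collage} gives $\rl{\B_q}\simeq\rl\M$. By the dual part of that lemma, it suffices to show that each $b/\C$ is $n$-connected for all $n$ in case (1), and contractible in case (2).

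This is again a proposition, so we may fix a zig-zag from $\src(b)$ to $x_0$. Gluing its linear diagram to the top of $\rep b$ gives a finite connected diagram $Y$ under $\rep b\sqcup\rep{x_0}$. The objects of $b/\C$ are the collapsible diagrams under $\rep b\sqcup\rep{x_0}$. Given a finite family of objects and arrows of $b/\C$, add $Y$ to the family and take the colimit under $\rep b\sqcup\rep{x_0}$. The result is finite. It is connected, being a union of images of connected diagrams that share the distinguished vertex. Lemma \ref{lem:fill} maps it to a collapsible diagram, which is a cocone for the family. So $b/\C$ is filtered, with chosen cocones in case (2), and Lemma \ref{lem:filtered} applies.
\end{proof}

For (3), we cannot choose fillers. We reduce the claim to (2) with the help of two lemmas. Let $P_q$ be the set of objects of class $q$, viewed as a category with a unique arrow from $x$ to $y$ whenever $x$ merely reduces to $y$.

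\begin{lemma}\label{lem:poset}
Every inhabited subset $V\subseteq P_q$ that is closed under reduction is contractible as a category.
\end{lemma}
\begin{proof}
We show by Noetherian induction on $x$ that the claim holds for all $V$ that contain $x$. The set $V_x$ of reducts of $x$ has the initial object $x$. By Corollary \ref{cor:cat}(c) for the inclusion $V_x\subseteq V$, it suffices to show that $V_x\cap V_y$ is contractible for each $y\in V$. By Corollary \ref{cor:cr}, we may pick an element $t$ of this set and a sequence $x\leadsto^*t$. If the sequence is empty, then $V_x\cap V_y=V_x$. Otherwise, $x>t$ and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:above}
Let $\B$ be the full complex and $t:A$. Let $\B^t$ be the full subcategory of those $b$ for which the label of each vertex of $\rep b$ merely reduces to $t$. Then $\B^t$ is contractible.
\end{lemma}
\begin{proof}
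Let $W(b)$ be the set of functions that give each vertex of $\rep b$ a reduction sequence from its label to $t$. This is a presheaf on $\B$. By finite choice, $b$ lies in $\B^t$ exactly if $W(b)$ is merely inhabited.

We first show that $\el(W^k)$ is contractible for $k\ge1$. Let $A_k\defeq\Sigma(x:A).\,(x\leadsto^*t)^k$, with the steps and the order pulled back from $A$. This relation is terminating. Each element has a canonical reduction to $\bar t\defeq(t,\varepsilon,\dots,\varepsilon)$, where $\varepsilon$ is the empty sequence: follow the first of its sequences, and decorate each later object with $k$ copies of what remains of that sequence. If the first sequence is empty, then the element already equals $\bar t$, since there are no cycles. Hence $A_k$ has a WB structure and a contractible set-quotient. By Theorem \ref{thm:existence}(1) and Theorem \ref{thm:main}(2), its full complex is contractible.

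This full complex is isomorphic to $\el(W^k)$, by induction on the dimension. In dimensions $0$ and $1$, this is the definition of $A_k$ and its steps. A diagram on $\el(W^k)$ is a diagram on $\B$ together with a lift of the label of each vertex to $A_k$. The conditions on a confluence diagram do not involve these lifts. So a shell with a confluence diagram for $A_k$ is the same as one for $A$, say $b$, together with lifts on the vertices of $D(\sigma)$ and of $L$ that agree on $D^-(\sigma)$. Such lifts are exactly the elements of $W(b)^k$, and the faces correspond.

Now let $\mathcal E$ be the category of elements of the presheaf on $\B^t\times\Delta_+$ that sends $b$ and the ordinal with $k$ elements to $W(b)^k$. Both projections of $\mathcal E$ are split fibrations. The fibres over $\Delta_+$ are the contractible categories $\el(W^k)$. The fibre over $b\in\B^t$ is $\el(\Nv\mathcal W)$, where $\mathcal W$ has the objects $W(b)$ and exactly one arrow between any two of them. Every object of $\mathcal W$ is terminal and one merely exists, so this fibre is contractible by Corollary \ref{cor:cat}(e). The same corollary applies to $\Delta_+=\el(\Nv\unit)$. By Corollary \ref{cor:cat}(d), we get $\rl{\B^t}\simeq\rl{\mathcal E}\simeq\rl{\Delta_+}\simeq\unit$.
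\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Join $\B_q$ and $P_q$ into a category $\M$ with a unique arrow from $b$ to $t$ whenever $b\in\B^t$. Then $\B_q/t$ is $\B^t$, which is contractible by Lemma \ref{lem:above}. The category $b/P_q$ consists of the common reducts of finitely many objects of class $q$. It is inhabited by Corollary \ref{cor:cr}, and so contractible by Lemma \ref{lem:poset}. Lemma \ref{lem:collage} gives $\rl{\B_q}\simeq\rl\M\simeq\rl{P_q}$, and the last type is contractible by Lemma \ref{lem:poset}.
\end{proof}

\begin{corollary}[higher homotopy bases]\label{cor:basis}
Let $n\ge0$. For any confluence complex of dimension at least $n+1$ with fillers, the map $Q_{n+1}\to\setquot$ is $n$-connected. In particular, $\pi_k(Q_{n+1})$ is trivial at every point for $1\le k\le n$.
\end{corollary}
\begin{proof}
Extend the complex to infinite dimension by Theorem \ref{thm:existence}(2). The map $\Sph^m\to\unit$ is $n$-connected for $m>n$. By \eqref{eq:cells}, so is $Q_{n+1}\to\rl\B$. Now compose with $\kappa$.
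\end{proof}

\section{Applications in homotopy type theory}\label{sec:appl}

\subsection{Functions on quotients}

Fix a confluence complex and a type $X$. By \eqref{eq:cells}, an extension of a function $g:Q_{n-1}\to X$ to $Q_n$ is the same as an element
\begin{equation}\label{eq:dn}
d_n:\Pi(b:B_n).\,\Sigma(\xi:X).\,\Pi(s:\Sph^{n-1}).\;g(\alpha_b(s))=\xi .
\end{equation}
A function $Q_n\to X$ is thus a tuple $(d_0,\dots,d_n)$, in which the type of each entry depends on the previous ones. Up to equivalence, $d_0$ is a function $f:A\to X$, the entry $d_1$ gives a path $h(r):f(x)=f(y)$ for each step $r:x\leadsto y$, and $d_2$ gives a 2-path for each 2-dimensional confluence diagram. By an infinite sequence $(d_0,d_1,\dots)$, we mean an element of the limit of these types of tuples.

\begin{theorem}\label{thm:elim}
Let $\leadsto$ be a terminating relation on a set $A$ with the WB property.
\begin{enumerate}
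\item Take the full complex or, if a WB structure is given, the standard complex. For every type $X$, the type $(\setquot\to X)$ is equivalent to the type of infinite sequences $(d_0,d_1,\dots)$.
\item Let $n\ge0$, and take any confluence complex of dimension at least $n+1$ with fillers. For every $n$-type $X$, the type $(\setquot\to X)$ is equivalent to the type of tuples $(d_0,\dots,d_{n+1})$. The type of $d_{n+1}$ is a proposition.
\end{enumerate}
For the standard complex, $d_k$ has exactly one component for each local $k$-branching.
\end{theorem}
\begin{proof}
The first part follows from Theorem \ref{thm:main}(2,3) and \eqref{eq:cells}. The second follows from Corollary \ref{cor:basis}, since precomposition with an $n$-connected map is an equivalence on functions into $n$-types. Each component of $d_{n+1}$ is a null-homotopy of a map $\Sph^n\to X$. This is a path in the set $\Omega^nX$, and so an element of a proposition.
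\end{proof}

\begin{example}[2-types]
Given three steps out of $x$, the chosen zig-zags for the three pairs form a closed zig-zag below $x$. Lemma \ref{lem:fill} fills it with chosen confluence diagrams of peaks below $x$. Together with the three diagrams at $x$, these form a 2-sphere. A function from $\setquot$ to a 2-type is a triple $(f,h,d_2)$ such that, for each local 3-branching, the 2-paths given by $d_2$ compose to $\refl$ around this sphere. This is the case asked for in \cite[Section 6]{kvr}.
\end{example}

\subsection{Arbitrary types of objects}\label{sec:types}

Kraus and von Raumer allow $A$, $\leadsto$ and $>$ to take values in arbitrary types. Termination and the WB property are defined as before. Let $A'\defeq\lVert A\rVert_0$. As its set of steps we take $\lVert\Sigma(x,y:A).\,x\leadsto y\rVert_0$, with the induced source and target maps.

\begin{corollary}\label{cor:types}
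Let $\leadsto$ be a terminating relation with the WB property on an arbitrary type $A$. Then $\setquot$ is the colimit of the cell complexes $Q_n$ of the full complex of $A'$. Theorem \ref{thm:elim}, applied to $A'$, describes the functions from $\setquot$ into any type.
\end{corollary}
\begin{proof}
Propositions form a set, so $\lVert x>y\rVert_{-1}$ descends to a transitive relation on $A'$, and every step of $A'$ decreases it. Accessibility is a proposition, so Noetherian induction on $x:A$ shows that the image of $x$ in $A'$ is accessible. The two steps of a local peak in $A'$ merely lift to $A$, and the sources of the lifts are merely equal. So the peak merely lifts, and the WB property descends. Finally, the set-quotients of $A$ and $A'$ have the same universal property.
\end{proof}

\begin{remark}
Suppose that confluence diagrams for the local peaks of $A$ are given. Then we may take $B_2$ to be the set-truncation of the type of these peaks. For a 1-type $X$, a function $A'\to X$ is the same as a function $A\to X$ that sends all loops to $\refl$ \cite{ckv}. The case $n=1$ of Theorem \ref{thm:elim}(2) is then the characterisation in \cite[Section 5.2]{kvr}.
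\end{remark}

\subsection{Sharpness}\label{sec:sharp}

The WB hypotheses are necessary for the existence of our complexes. Fillers for 2-shells give the WB property, and unique fillers give a WB structure. The next two examples concern the arity and termination.

\begin{example}[the arity $n+1$ is needed]
Let $A\defeq\{0,1\}$ with two steps from $1$ to $0$, and let $n\ge1$. The quotient is contractible. For the standard complex, $Q_n$ has two vertices and $2^k$ cells of dimension $k$ for $1\le k\le n$, so its reduced Euler characteristic is odd. It is $(n-1)$-connected by Corollary \ref{cor:basis}. Cellular cohomology \cite{bf} therefore gives $H^n(Q_n;\Z/2)\neq0$. So there merely is a tuple $(d_0,\dots,d_n)$ for the $n$-type $K(\Z/2,n)$ that does not come from a function on the quotient.
\end{example}

Another question in \cite[Section 6]{kvr} is whether decreasingness in the sense of van Oostrom \cite{vo} could replace termination. Alleaume and Malbos \cite{am} obtain homotopy bases for decreasing string rewriting systems under further hypotheses, including quasi-termination. Without further hypotheses, the answer is negative already in dimension two, even in the absence of reduction cycles.

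\begin{example}[decreasingness is not enough]
Let $A\defeq\N\times\Z/3$, with steps
\[
a:(i,k)\leadsto(i+1,k+1),\qquad b:(i,k)\leadsto(i+1,k).
\]
Every local peak closes with one step on each side. So the relation is decreasing when all steps get the same label, and the decreasing diagrams are those that close with at most one step on each side. Map all objects to the base point of $\Sph^1$, all steps $a$ to $\mathsf{loop}$, and all steps $b$ to $\refl$. The two sides of a decreasing diagram have length at most two, and their numbers of steps $a$ agree modulo $3$. So these numbers are equal, and every decreasing diagram commutes in $\Sph^1$. However, the parallel sequences $aaa$ and $bbb$ are sent to $\mathsf{loop}^3$ and $\refl$. Hence the map does not factor through $\setquot$, and the decreasing diagrams do not form a homotopy basis.
\end{example}

\section{Concluding remarks}

Termination and local confluence control the coherence of a set-quotient in every dimension, and this can be stated and proved without extending homotopy type theory. The reason is that all the combinatorial data are sets. Theorem \ref{thm:real} uses this in an essential way, and it does not provide a definition of semisimplicial \emph{types}. For an untruncated target, a user of Theorem \ref{thm:elim} still has to supply all the $d_n$, for instance by recursion on $n$.

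Our cells are indexed by all local branchings, as is appropriate for an abstract relation. For string rewriting, one would like to use only the critical ones, as in \cite{brown,gm}, over an alphabet without decidable equality. We have not proved such a refinement. Unlike the homotopy basis theorem of \cite{kvr}, the results of this paper have not been checked in a proof assistant.

\end{document}
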